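# Induction in stages for maximal coactions by multiplying operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of an Huef, Kaliszewski, Raeburn and Williams that Mansfield induction for maximal coactions can be done in stages. Starting from its definition, we identify the Mansfield bimodule of Kaliszewski and Quigg with an explicit space of operators from $\mathcal H\otimes L^2(G/N)$ to $\mathcal H\otimes L^2(G)$. The induction-in-stages isomorphism is then composition of operators.

## 1. Introduction

Throughout, coactions are full and nondegenerate, and crossed products by actions are full. Our conventions are those of [EKQR] and [KQ].

Let $\delta$ be a maximal coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $N$ be a closed normal subgroup. Kaliszewski and Quigg [KQ, Theorem 5.3] constructed a
$$(B\rtimes_\delta G\rtimes_{\hat\delta|}N)\text{–}(B\rtimes_{\delta|}G/N)$$
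imprimitivity bimodule $Y^G_{G/N}(\delta)$, called the *Mansfield bimodule*. Its definition is recalled in Section 4. The restriction $\delta|$ to $G/N$ is again maximal [KQ, Corollary 7.2]. So for a closed normal subgroup $H\supseteq N$ there is also a bimodule $Y^{G/N}_{G/H}(\delta|)$, where we identify $(G/N)/(H/N)$ with $G/H$.

We give a new proof of the following theorem.

**Theorem A** ([HKRW1, Theorem 1.1 and Corollary 6.4]). *Let $\delta$ be a maximal coaction of a locally compact group $G$ on a $C^*$-algebra $B$, and let $N\subseteq H$ be closed normal subgroups of $G$. Then*
$$Y^G_{G/N}(\delta)\otimes_{B\rtimes_{\delta|}G/N}Y^{G/N}_{G/H}(\delta|)\;\cong\;Y^G_{G/H}(\delta)$$
*as right-Hilbert $(B\rtimes_\delta G)$–$(B\rtimes_{\delta|}G/H)$ bimodules. The isomorphism also intertwines the left actions of $B\rtimes G\rtimes N$, which acts on the right-hand side through the canonical map into $M(B\rtimes G\rtimes H)$.*

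### Previous work

Induction for coactions is due to Mansfield [M]. Kaliszewski, Quigg and Raeburn [KQR, Corollary 4.2] proved induction in stages when the canonical map $B\rtimes G/H\to M(B\rtimes G)$ is injective. This holds if $H$ is amenable, but it can fail for maximal coactions [EKR, §2]. A version for normal coactions and reduced crossed products by homogeneous spaces is in [HKRW2]. Buss and Echterhoff [BE] used their theory of weakly proper actions to give another construction of the Morita equivalence of [KQ], and to show that universal fixed-point algebras can be formed in stages.

To my knowledge, the only proof of Theorem A in the literature is the original one, in Sections 3–6 of [HKRW1]. It reduces to dual coactions by naturality and realises three bimodules as symmetric-imprimitivity bimodules. It then develops a fibred-product calculus for their tensor products, and combines this with duality theorems for induction and restriction.

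### What is new

Write $[\,\cdot\,]$ for norm-closed linear span. Represent $B$ faithfully and nondegenerately on a Hilbert space $\mathcal H$. An operator between $L^2$-spaces will be tacitly tensored with the identity on any further factors to its left.

For a quotient group $Q=G/N$, let $\lambda^Q$ be the representation of $G$ on $L^2(Q)$ by left translation, and let $M_g$ be multiplication by $g\in C_0(Q)$. Put $\delta_Q=(\mathrm{id}\otimes\lambda^Q)\circ\delta$. The regular representation $\delta_Q\rtimes M$ is faithful, for every coaction [EKQR, Appendix A]. We use it to identify $B\rtimes_{\delta|}Q$ with
$$D_Q=[\,\delta_Q(b)M_g : b\in B,\ g\in C_0(Q)\,]\subseteq\mathcal L(\mathcal H\otimes L^2(Q)).$$
The right regular representation $\rho$ implements the dual action on $D_G$. Hence $B\rtimes G\rtimes N$ acts on $\mathcal H\otimes L^2(G)$, with $N$ acting by $\rho$.

For $f\in C_c(G)$, define
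$$T_f:L^2(Q)\to L^2(G),\qquad (T_f\eta)(t)=f(t)\,\eta(tN),$$
and put $\mathcal T^G_Q=\{T_f:f\in C_c(G)\}$. We normalise Haar measures on normal subgroups so that Weil's formula $\int_G=\int_Q\int_N$ holds. Then
$$\|T_f\eta\|^2=\int_Q\Big(\int_N|f(tn)|^2\,dn\Big)|\eta(tN)|^2\,d(tN).$$
The inner integral defines a function in $C_c(Q)$, so $T_f$ is bounded.

**Theorem B.** *For every maximal coaction $\delta$ of $G$ on $B$ and every closed normal subgroup $N$,*
$$Y^G_{G/N}(\delta)\;\cong\;[\,\mathcal T^G_{G/N}\,D_{G/N}\,]\subseteq\mathcal L\big(\mathcal H\otimes L^2(G/N),\,\mathcal H\otimes L^2(G)\big)$$
*as right-Hilbert $(B\rtimes G\rtimes N)$–$(B\rtimes G/N)$ bimodules. On the right, both actions are composition of operators, and $\langle y,y'\rangle=y^*y'$.*

Theorem B and the resulting proof of Theorem A are the contributions of this paper. Theorem A follows from Theorem B in a few lines (Section 2). Theorem B comes down to the change of variables $(r,t)\mapsto(r,rt)$ on $G\times G$ (Sections 3 and 4).

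Apart from the facts quoted above, we use only the constructions that enter the definition of $Y^G_{G/N}(\delta)$. We use no result of [HKRW1]. We also do not use Green's bimodule, or the naturality and factorisation theorems of [KQ, §6].

Representing bimodules on pairs of Hilbert spaces is an idea of Echterhoff and Raeburn [ER]. It is used in the proof of [HKRW1, Proposition 4.4], where formulas like those in our Steps 1 and 3 appear for dual coactions. Computing with closed spans is standard in the theory of multiplicative unitaries [BS]. The space in Theorem B is in the spirit of the twisted tensor products of correspondences in [MRW].

## 2. Theorem B implies Theorem A

Let $C^*$-algebras $D_1$ and $D_2$ act nondegenerately, but not necessarily faithfully, on Hilbert spaces $\mathcal H_1$ and $\mathcal H_2$. A *representation* of a right-Hilbert $D_1$–$D_2$ bimodule $X$ is a linear map $\mu:X\to\mathcal L(\mathcal H_2,\mathcal H_1)$ satisfying the operator identities
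$$\mu(d\cdot x)=d\,\mu(x),\qquad \mu(x)^*\mu(y)=\langle x,y\rangle .$$
The second identity makes $\mu$ contractive, so it is enough to define $\mu$ on a dense subspace. It also gives $\mu(x\cdot d)=\mu(x)d$, since the difference $v$ satisfies $v^*v=0$. By nondegeneracy, the first identity extends to $d\in M(D_1)$. We call $[\mu(X)]$ the *image* of $X$.

The following facts are standard.

**Lemma 1.** *Let $\mu$ be a representation of $X$ with image $\mathcal X$.*

(a) *If $D_2$ acts faithfully, then $\mu$ is an isomorphism of right-Hilbert bimodules from $X$ onto $\mathcal X$.*

(b) *Let $\nu$ be a representation of a right-Hilbert $D_2$–$D_3$ bimodule $X'$ with image $\mathcal X'$, for the same action of $D_2$. Then $x\otimes x'\mapsto\mu(x)\nu(x')$ is a representation of $X\otimes_{D_2}X'$ with image $[\mathcal X\mathcal X']$.*

(c) *Suppose $X$ is an imprimitivity bimodule and $[\mathcal X\mathcal H_2]=\mathcal H_1$. Then $\tilde x\mapsto\mu(x)^*$ is a representation of the dual bimodule $\widetilde X$ with image $\mathcal X^*$. Moreover, $[\mathcal X\mathcal X^*]$ is the image of $D_1$ in $\mathcal L(\mathcal H_1)$.*

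*Proof.* (a) We have $\|\mu(x)\|^2=\|\langle x,x\rangle\|$, so $\mu$ is isometric and has closed range.

(b) The left action is clearly preserved, and
$$(\mu(x)\nu(x'))^*\mu(y)\nu(y')=\nu(x')^*\langle x,y\rangle\nu(y')=\langle x',\langle x,y\rangle\cdot y'\rangle=\langle x\otimes x',y\otimes y'\rangle .$$

(c) For all $x,y,z\in X$,
$$\mu(x)\mu(y)^*\mu(z)=\mu(x\cdot\langle y,z\rangle)={}_{D_1}\langle x,y\rangle\,\mu(z).$$
Since $[\mathcal X\mathcal H_2]=\mathcal H_1$, this gives $\mu(x)\mu(y)^*={}_{D_1}\langle x,y\rangle$. Both assertions follow. ∎

**Proof of Theorem A from Theorem B.** Let $q:G\to G/N$ be the quotient map. For $f\in C_c(G)$ and $g\in C_c(G/N)$, we have $T_fT_g=T_{f\cdot(g\circ q)}$ as operators $L^2(G/H)\to L^2(G)$. Given $f$, we can choose $g$ equal to $1$ on $q(\operatorname{supp}f)$. Hence
$$\mathcal T^G_{G/N}\,\mathcal T^{G/N}_{G/H}=\mathcal T^G_{G/H}. \tag{1}$$

Apply Theorem B to all three bimodules, using the same $\mathcal H$. Write $\mathcal Y'=[\mathcal T^{G/N}_{G/H}D_{G/H}]$ for the image of $Y^{G/N}_{G/H}(\delta|)$. It is a nondegenerate left $D_{G/N}$-module. By Lemma 1(b) and (1), the tensor product in Theorem A has image
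$$[\mathcal T^G_{G/N}D_{G/N}\mathcal Y']=[\mathcal T^G_{G/N}\mathcal Y']=[\mathcal T^G_{G/N}\mathcal T^{G/N}_{G/H}D_{G/H}]=[\mathcal T^G_{G/H}D_{G/H}].$$
This is also the image of $Y^G_{G/H}(\delta)$. In both cases $B\rtimes G$ acts on the left as $D_G$, the group $N$ acts by $\rho$, and $B\rtimes G/H$ acts faithfully on the right as $D_{G/H}$. Lemma 1(a) now gives the isomorphism. ∎

## 3. A change of variables

From now on, fix $Q=G/N$ and write $\mathcal T=\mathcal T^G_Q$.

Let $V^Q$ be the unitary on $L^2(G\times Q)$ given by $(V^Q\zeta)(r,x)=\zeta(r,rx)$. For $\xi\in L^2(G)$, define $R^Q_\xi:L^2(Q)\to L^2(G\times Q)$ by
$$R^Q_\xi\eta=V^Q(\xi\otimes\eta),\qquad\text{that is,}\qquad (R^Q_\xi\eta)(r,x)=\xi(r)\,\eta(rx).$$
Put $\mathcal R_Q=\{R^Q_\xi:\xi\in L^2(G)\}$. The same definitions with $G$ in place of $Q$ give $R^G_\xi$ and $\mathcal R_G$.

Since $V^Q$ is unitary, the ranges of the $R^Q_\xi$ span a dense subspace, and
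$$(R^Q_\xi)^*R^Q_{\xi'}=\Big(\int_G\overline{\xi(r)}\,\xi'(r)\,dr\Big)1. \tag{2}$$

Below, convergence of compactly supported continuous functions means uniform convergence with supports in a fixed compact set. Finite sums of elementary tensors are dense in this sense.

**Lemma 2.** *As spaces of operators from $L^2(Q)$ to $L^2(G\times G)$,*
$$[\mathcal T\,\mathcal R_Q]=[\mathcal R_G\,\mathcal T].$$

*Proof.* For $F\in C_c(G\times G)$, put $(S_F\eta)(r,t)=F(r,t)\,\eta(rtN)$. For $\xi,f\in C_c(G)$, the definitions give
$$\begin{aligned}T_fR^Q_\xi&=S_F\quad\text{with }F(r,t)=\xi(r)f(t),\\ R^G_\xi T_f&=S_F\quad\text{with }F(r,t)=\xi(r)f(rt).\end{aligned}$$

Suppose $F$ is supported in $L\times L$ with $L$ compact, and choose $f_0\in C_c(G)$ equal to $1$ on $L$. Then $|S_F\eta|\le\|F\|_\infty\,|T_{f_0}R^Q_{f_0}\eta|$ pointwise. So $S_F$ is bounded, and $F\mapsto S_F$ is continuous for the operator norm.

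The functions $\xi(r)f(t)$ span a dense subspace of $C_c(G\times G)$. So do the functions $\xi(r)f(rt)$, because $(r,t)\mapsto(r,rt)$ is a homeomorphism. By (2), restricting to $\xi\in C_c(G)$ does not change either closed span in the lemma. Hence both equal $[\,S_F:F\in C_c(G\times G)\,]$. ∎

## 4. Proof of Theorem B

Put $A=B\rtimes G=D_G$, acting on $\mathcal H'=\mathcal H\otimes L^2(G)$. Let $U=1\otimes\rho$ on $\mathcal H'$, so that the dual action is $\alpha=\operatorname{Ad}U$. Let $C=A\rtimes_\alpha G$ act on $\mathcal H'$ by $\mathrm{id}\rtimes U$.

Maximality of $\delta$ means that this representation is an isomorphism of $C$ onto $B\otimes\mathbb K(L^2(G))$. The *Katayama bimodule* $K=B\otimes L^2(G)$ is therefore a $C$–$B$ imprimitivity bimodule. We regard it as a space of operators $\mathcal H\to\mathcal H'$, with $(b\otimes\xi)h=bh\otimes\xi$.

By definition ([KQ, Theorem 5.3]; see also [HKRW1, Remark 6.3]),
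$$Y^G_Q(\delta)=(K\rtimes G\rtimes N)^{\sim}\;\otimes_{C\rtimes G\rtimes N}\;Z\;\otimes_{C\rtimes Q}\;(K\rtimes Q). \tag{3}$$
All three factors are imprimitivity bimodules. In Steps 1–3 we recall their definitions and find their images. In Step 4 we multiply the images.

The four coefficient algebras act on the following spaces.

| Algebra | Hilbert space |
|---|---|
| $B\rtimes Q$ | $\mathcal H\otimes L^2(Q)$ |
| $C\rtimes Q$ | $\mathcal H'\otimes L^2(Q)$ |
| $C\rtimes G\rtimes N$ | $\mathcal H'\otimes L^2(G)$ |
| $B\rtimes G\rtimes N$ | $\mathcal H\otimes L^2(G)$ |

Each crossed product by a coaction acts by its regular representation, and $N$ acts by $\rho$ on the last factor. Let $E$ be the image of $B\rtimes G\rtimes N$.

Here $C$ carries the dual coaction $\hat\alpha$, given on generators by $a\mapsto a\otimes1$ and $s\mapsto s\otimes s$. So under the canonical identification $C\rtimes Q=C_0(Q,A)\rtimes G$ [EKR, Lemma 2.3], the algebra $C_0(Q,A)$ acts pointwise on $L^2(Q,\mathcal H')$, and $s\in G$ acts by
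$$u^Q_s=U_s\otimes\lambda^Q_s .$$
In particular, $c\in C_c(G,A)\subseteq C$ acts by $\hat\alpha_Q(c)=\int_G(c(s)\otimes1)u^Q_s\,ds$. The same holds with $G$ in place of $Q$. Operator integrals are taken in the strong topology.

### Step 1. The image of $K\rtimes Q$ is $\mathcal K=[\mathcal R_QD_Q]$

The $\hat\alpha$–$\delta$ compatible coaction on $K$ is defined in [KQ, Proposition 4.2] by
$$\delta_K(b\otimes\xi)=W\,(\delta(b)\otimes\xi)^{\Sigma_{23}},\qquad W=1\otimes(M\otimes\mathrm{id})(w_G^*).$$
Here $\Sigma_{23}$ flips the last two factors, and $w_G$ is the function $r\mapsto r\in M(C^*(G))$.

By definition ([ER]; [EKQR, §3.1.2]), $K\rtimes Q$ is the closed span of the products $(\mathrm{id}\otimes\lambda^Q)(\delta_K(k))M_g$, for $k\in K$ and $g\in C_0(Q)$. Its operations are inherited from $M(K\otimes\mathbb K(L^2(Q)))$. Since $K$ is a space of operators $\mathcal H\to\mathcal H'$, this represents $K\rtimes Q$ by operators $\mathcal H\otimes L^2(Q)\to\mathcal H'\otimes L^2(Q)$.

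Applying $\lambda^Q$ to the last factor turns $W$ into the field of unitaries $r\mapsto\lambda^Q_{r^{-1}}$, which is $V^Q$. Therefore
$$(\mathrm{id}\otimes\lambda^Q)(\delta_K(b\otimes\xi))\,M_g=R^Q_\xi\,\delta_Q(b)M_g ,$$
and the image is $[\mathcal R_QD_Q]$.

### Step 2. The image of $K\rtimes G\rtimes N$ is $\mathcal P=[\mathcal R_GE]$

Step 1, with $G$ in place of $Q$, identifies $K\rtimes G$ with $[\mathcal R_GD_G]$. The dual action $\gamma$ acts on a generator $R^G_\xi\delta_G(b)M_g$ by right translation of $g$. The operator $\rho_n$, acting on the last factor, commutes with $R^G_\xi$ and $\delta_G(b)$. Thus $\gamma_n(k)=\rho_nk\rho_n^*$.

The bimodule $K\rtimes G\rtimes N$ is the completion of $C_c(N,K\rtimes G)$ ([C]; [EKQR, §3.1.1]). Its inner product, and the left actions of $d\in C\rtimes G$ and $m\in N$, are
$$\langle x,y\rangle(n)=\int_N\alpha_m^{-1}\big(x(m)^*y(mn)\big)\,dm,$$
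$$(d\cdot x)(n)=d\,x(n),\qquad (m\cdot x)(n)=\gamma_m(x(m^{-1}n)).$$
Put $\nu(x)=\int_Nx(n)\rho_n\,dn$. Then $\nu(d\cdot x)=d\,\nu(x)$ and $\nu(m\cdot x)=\rho_m\nu(x)$. Also,
$$\nu(x)^*\nu(y)=\int_N\!\int_N\rho_m^*\,x(m)^*y(mn)\,\rho_m\rho_n\,dm\,dn=\int_N\langle x,y\rangle(n)\,\rho_n\,dn .$$
So $\nu$ is a representation. Applying it to elementary tensors shows that its image is $[\mathcal R_GD_G\,\rho(C_c(N))]=[\mathcal R_GE]$.

The algebra $E$ acts nondegenerately, and the ranges of the $R^G_\xi$ span a dense subspace. Hence Lemma 1(c) applies to $\nu$.

### Step 3. The image of $Z$ is $\mathcal Z=[\mathcal T\hat\alpha_Q(C)]$

The bimodule $Z$ comes from [EKR, Proposition 1.1]. As recorded at the start of [KQ, §5], it is the completion of $C_c(G\times G,A)$ for the inner product
$$\langle z,w\rangle(s,tN)=\int_G\!\int_N\alpha_{r}^{-1}\big(z(r,rtn)^*\,w(rs,rtn)\big)\,dn\,dr. \tag{4}$$
The generators $a\in A$, $r\in G$, $h\in C_c(G)$ and $n\in N$ of $C\rtimes G\rtimes N$ act by
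$$\begin{aligned}(a\cdot z)(s,t)&=a\,z(s,t),&\qquad (r\cdot z)(s,t)&=\alpha_r(z(r^{-1}s,r^{-1}t)),\\ (h\cdot z)(s,t)&=h(t)\,z(s,t),&\qquad (n\cdot z)(s,t)&=\Delta(n)^{1/2}z(s,tn).\end{aligned}$$
The modular functions of $G$ and $N$ agree on $N$, since $N$ is normal.

For $F\in C_c(G,A)$, define $T_F:L^2(Q,\mathcal H')\to L^2(G,\mathcal H')$ by $(T_F\eta)(t)=F(t)\eta(tN)$. If $f\in C_c(G)$ and $\|F(t)\|\le|f(t)|$ for all $t$, then $\|T_F\|\le\|T_f\|$. So $F\mapsto T_F$ is norm continuous. By Weil's formula, $T_F^*T_{F'}$ is pointwise multiplication by $tN\mapsto\int_NF(tn)^*F'(tn)\,dn$.

For $z\in C_c(G\times G,A)$, put $\mu(z)=\int_GT_{z(s,\cdot)}\,u^Q_s\,ds$. For $\eta\in C_c(Q,\mathcal H')$, this reads
$$(\mu(z)\eta)(t)=\int_Gz(s,t)\,U_s\,\eta(s^{-1}tN)\,ds. \tag{5}$$

*Inner products.* For $\varphi\in C_0(Q,A)$, the operator $(u^Q_r)^*\varphi\,u^Q_r$ is multiplication by $x\mapsto\alpha_r^{-1}(\varphi(rx))$. Substituting $s\mapsto rs$ in the integral for $\mu(w)$ and comparing with (4), we get
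$$\begin{aligned}\mu(z)^*\mu(w)&=\int_G\!\int_G\Big((u^Q_r)^*\,T_{z(r,\cdot)}^*T_{w(rs,\cdot)}\,u^Q_r\Big)u^Q_s\,dr\,ds\\&=\int_G\langle z,w\rangle(s,\cdot)\,u^Q_s\,ds .\end{aligned}$$
This is the operator by which $\langle z,w\rangle\in C\rtimes Q$ acts.

*Left action.* Formula (5) gives at once
$$\mu(a\cdot z)=(a\otimes1)\mu(z),\qquad\mu(h\cdot z)=M_h\,\mu(z),\qquad\mu(n\cdot z)=\rho_n\,\mu(z).$$
For $r\in G$, the substitution $s\mapsto rs$ gives
$$(\mu(r\cdot z)\eta)(t)=U_r\int_Gz(s,r^{-1}t)\,U_s\,\eta(s^{-1}r^{-1}tN)\,ds=(u^G_r\mu(z)\eta)(t).$$
So $\mu$ extends to a representation of $Z$.

*Image.* If $z(s,t)=f(t)c(s)$ with $f\in C_c(G)$ and $c\in C_c(G,A)$, then $\mu(z)=T_f\,\hat\alpha_Q(c)$. Such functions span a dense subspace of $C_c(G\times G,A)$. The estimate $\|\mu(z)\|\le\int_G\|T_{z(s,\cdot)}\|\,ds$ shows that $\mu$ is continuous on that space. Hence the image is $[\mathcal T\hat\alpha_Q(C)]$.

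### Step 4. Multiplying the images

Put $\mathcal Y=[\mathcal TD_Q]$. Since $C$ acts nondegenerately on $K\rtimes Q$, we have $[\hat\alpha_Q(C)\mathcal K]=\mathcal K$. Steps 1 and 3 and Lemma 2 now give
$$[\mathcal Z\mathcal K]=[\mathcal T\mathcal K]=[\mathcal T\mathcal R_QD_Q]=[\mathcal R_G\mathcal TD_Q]=[\mathcal R_G\mathcal Y]. \tag{6}$$
By (2), $[\mathcal R_G^*\mathcal R_G]=\mathbb C1$. So by (3) and Lemma 1(b) and (c), the bimodule $Y^G_Q(\delta)$ has a representation with image
$$[\mathcal P^*\mathcal Z\mathcal K]=[E\,\mathcal R_G^*\mathcal R_G\,\mathcal Y]=[E\mathcal Y]. \tag{7}$$

It remains to show that $[E\mathcal Y]=\mathcal Y$. By Lemma 1(c), $[\mathcal P\mathcal P^*]$ is the image of $C\rtimes G\rtimes N$. This algebra acts nondegenerately on $Z$, so $[\mathcal P\mathcal P^*\mathcal Z]=\mathcal Z$. Using (6) and (7),
$$[\mathcal R_G\mathcal Y]=[\mathcal Z\mathcal K]=[\mathcal P\mathcal P^*\mathcal Z\mathcal K]=[\mathcal PE\mathcal Y]=[\mathcal R_GE\mathcal Y].$$
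Multiplying on the left by $\mathcal R_G^*$ and taking closed spans gives $\mathcal Y=[E\mathcal Y]$.

Thus $Y^G_Q(\delta)$ has a representation with image $\mathcal Y$. Since $B\rtimes Q$ acts faithfully, Lemma 1(a) shows that this representation is an isomorphism onto $\mathcal Y$. This proves Theorem B, and hence Theorem A. ∎

**Remark.** A spatial argument suffices for full crossed products because Lemma 1(a) needs faithfulness only for the right-hand coefficient algebra. In Mansfield's construction, $B\rtimes G/N$ acts on $\mathcal H\otimes L^2(G)$, where it need not be faithful. Here it acts on $\mathcal H\otimes L^2(G/N)$, where it always is, and the operators $T_f$ connect the two spaces.

## References

[BS] S. Baaj and G. Skandalis, *Unitaires multiplicatifs et dualité pour les produits croisés de C\*-algèbres*, Ann. Sci. École Norm. Sup. (4) **26** (1993), 425–488.

[BE] A. Buss and S. Echterhoff, *Weakly proper group actions, Mansfield's imprimitivity and twisted Landstad duality*, Trans. Amer. Math. Soc. **368** (2016), 249–280. arXiv:1310.3934.

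[C] F. Combes, *Crossed products and Morita equivalence*, Proc. London Math. Soc. (3) **49** (1984), 289–306.

[EKQR] S. Echterhoff, S. Kaliszewski, J. Quigg and I. Raeburn, *A categorical approach to imprimitivity theorems for C\*-dynamical systems*, Mem. Amer. Math. Soc. **180** (2006), no. 850. arXiv:math/0205322.

[EKR] S. Echterhoff, S. Kaliszewski and I. Raeburn, *Crossed products by dual coactions of groups and homogeneous spaces*, J. Operator Theory **39** (1998), 151–176. arXiv:funct-an/9608006.

[ER] S. Echterhoff and I. Raeburn, *Multipliers of imprimitivity bimodules and Morita equivalence of crossed products*, Math. Scand. **76** (1995), 289–309.

[HKRW1] A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams, *Induction in stages for crossed products of C\*-algebras by maximal coactions*, J. Funct. Anal. **252** (2007), 356–398. arXiv:math/0602222.

[HKRW2] A. an Huef, S. Kaliszewski, I. Raeburn and D. P. Williams, *Fixed-point algebras for proper actions and crossed products by homogeneous spaces*, Illinois J. Math. **55** (2011), 205–236. arXiv:0907.0681.

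[KQ] S. Kaliszewski and J. Quigg, *Mansfield's imprimitivity theorem for full crossed products*, Trans. Amer. Math. Soc. **357** (2005), 2021–2042. arXiv:math/0401018.

[KQR] S. Kaliszewski, J. Quigg and I. Raeburn, *Duality of restriction and induction for C\*-coactions*, Trans. Amer. Math. Soc. **349** (1997), 2085–2113. arXiv:funct-an/9602004.

[M] K. Mansfield, *Induced representations of crossed products by coactions*, J. Funct. Anal. **97** (1991), 112–161.

[MRW] R. Meyer, S. Roy and S. L. Woronowicz, *Quantum group-twisted tensor products of C\*-algebras*, Internat. J. Math. **25** (2014), 1450019.
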